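\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{Pointed Brill-Noether varieties of $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{Situation}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{abstract}
Let $p$ be a general point on a general complex curve $C$ of genus $g$ and gonality $k$. We give an explicit estimate $g-\delta_k(\lambda)$ for the dimension of the variety $W^\lambda(C,p)$ of line bundles with prescribed ramification at $p$. It is always a lower bound. It is exact if $k\le 3$ or $g\ge 25kN$, where $N$ is the distance between the extreme corners of the partition $\lambda$. The case $N=0$ is the formula of Pflueger and Jensen-Ranganathan for $\dim W^r_d(C)$. The main tool is a transversality theorem for arbitrary conditions at any number of points.
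\end{abstract}

\maketitle

\section{Introduction}

This paper studies linear series on a general $k$-gonal curve with ramification imposed at general points. We work over $\CC$. For a smooth curve $C$ of genus $g$, a point $p\in C$ and a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, put
$$
W^\lambda(C,p)=\left\{L\in\Pic^g(C):\ h^0\big(L((i-1-\lambda_i)p)\big)\ge i\ \text{ for all } i\ge1\right\},
$$
as in \cite{pflchains}. Suppose that $\lambda$ has $r+1$ rows $\lambda_i=g-d+r+\alpha_{r+1-i}$. Then $W^\lambda(C,p)$ is a translate of the locus of line bundles carrying a $g^r_d$ with ramification at least $(\alpha_0,\dots,\alpha_r)$ at $p$. In particular, rectangles give the varieties $W^r_d(C)$.

On a general pointed curve, the theorem of Eisenbud and Harris \cite{eh86} gives $\dim W^\lambda(C,p)=g-|\lambda|$. On a general $k$-gonal curve, Pflueger \cite{pfl} bounded $\dim W^r_d(C)$ above by a number $\overline\rho_{g,k}(d,r)$, and Jensen and Ranganathan \cite{jr} proved equality.

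We seek a formula containing both results. We replace $|\lambda|$ by a number $\delta_k(\lambda)$, given in Definition \ref{def_delta}. Call the row $i$ a \emph{corner} of $\lambda$ if $\lambda_i>\lambda_{i+1}$, and let $N(\lambda)$ be the difference between the largest and smallest values of $i-\lambda_i$ at corners. As usual, a variety of negative dimension is empty.

\begin{thm}\label{thm_main}
In Situation \ref{sit_main}, if $g\ge 25k\,N(\lambda)$ or $k\le3$, then
$$\dim W^\lambda(C,p)=g-\delta_k(\lambda).$$
\end{thm}

The existence half of this statement needs no restriction on the genus and no generality.

\begin{thm}\label{thm_exist}
Let $C$ be any smooth curve of genus $g$ with a map of degree $k$ to $\PP^1$, and let $p$ be any point of $C$. If $\delta_k(\lambda)\le g$, then $W^\lambda(C,p)$ is nonempty, of dimension at least $g-\delta_k(\lambda)$.
\end{thm}

\begin{sit}\label{sit_main}
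Fix integers $k\ge2$ and $g\ge0$, and a nonempty partition $\lambda$. Let $f:C\to\PP^1$ be a general cover of degree $k$ and genus $g$, and let $p$ be a general point of $C$.
\end{sit}

If $k\le\frac{g+3}2$, then $C$ is a general $k$-gonal curve. A rectangle has $N(\lambda)=0$, so Theorem \ref{thm_main} contains the complex case of the theorems of \cite{pfl} and \cite{jr} in every genus. A ramification sequence $\alpha$ gives $N(\lambda)\le r+\alpha_r$. The theorem therefore settles every degree $d$, including the threshold for existence, once $g\ge25k(r+\alpha_r)$.

\subsection{The estimate $\delta_k(\lambda)$}

\begin{defn}\label{def_delta}
Let
$$
\delta_k(\lambda)=\min\ \sum_{s=1}^k\left(\lambda_{i_s}+i_s-s\right),
$$
where the minimum runs over all sequences $1=i_1<i_2<\cdots<i_k$ with $\lambda_{i_k}=0$.
\end{defn}

If $\lambda$ has fewer than $k$ rows, then the sequence $i_s=s$ is allowed, and it gives the classical number $|\lambda|$.

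\begin{rem}
Let $\lambda$ be the rectangle with $a=r+1$ rows and $b=g-d+r$ columns, where $a\le b$. If exactly $a-\ell$ of the $i_s$ are at most $a$, the best choice is $1,\dots,a-\ell,a+1,\dots,k+\ell$. Its sum is $(a-\ell)(b-\ell)+k\ell$. Here $0\le\ell\le a-1$, and the further constraint $\ell\ge a-k+1$ does not affect the minimum. Hence $g-\delta_k(\lambda)=\overline\rho_{g,k}(d,r)$.
\end{rem}

\subsection{Conditions at several points}

Fix an effective divisor $\Delta=\sum N_i\xi_i$ of degree $N$ on the affine line, with the $\xi_i$ distinct. Let $\cU_\Delta$ be the stack of pairs $E'\subseteq E$ of rank $k$ bundles on $\PP^1$ with $E/E'\cong\cO_\Delta$, the degree of $E$ being fixed.

A \emph{marked cover} is a degree $k$ cover $f:C\to\PP^1$, unbranched over $\Delta$, together with a point $p_i$ over each $\xi_i$. Write $D=\sum N_ip_i$. In the appropriate degree $d$, a marked cover defines a morphism
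$$
\pi:\Pic^d(C)\to\cU_\Delta,\qquad L\mapsto\big(f_*L(-D)\subseteq f_*L\big).
$$

\begin{thm}\label{thm_trans}
Let $Z\subseteq\cU_\Delta$ be an irreducible closed substack of codimension $c$.
\begin{enumerate}
\item If $g\ge25kN$, then for a general marked cover of genus $g$, every component of $\pi^{-1}(Z)$ has dimension $g-c$.
\item If $c\le g$, then for every marked cover of genus $g$, the locus $\pi^{-1}(Z)$ is nonempty, of dimension at least $g-c$.
\end{enumerate}
\end{thm}

The pair $\pi(L)$ determines $h^0(L(-D')\otimes f^*\cO(j))$ for all $j$ and all $0\le D'\le D$. So the theorem applies to ramification and secancy conditions at several points, combined with conditions on splitting types. For $N=0$ it is the dimension theorem for splitting loci of Larson \cite{lar} and Cook-Powell and Jensen \cite{cpj}.

\begin{rem}
When $N$ is large compared with $k$, the hypothesis of part (1) is optimal up to a constant factor. The stack $\cU_\Delta$ has dimension $(k-1)N-k^2$, while marked covers have $2g+2k-2$ moduli. Let $Z$ be the closure of the image of an irreducible multisection of the universal Picard variety. If $(k-1)N\ge3g+k^2+2k$, then $c>g$, although $\pi^{-1}(Z)$ is nonempty.
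\end{rem}

\subsection{Earlier work and the remaining gap}

The geometry of splitting loci was developed further by Larson, Larson and Vogt \cite{llv}. Base points and very ampleness of their general members are treated in \cite{emb}. The closest results to ours are the pointed theorems of Pflueger \cite{pfldem}, Aggarwal \cite{agg}, and Bud and Haburcak \cite{bh}. In these, the marked points are points of total ramification of $f$. At such a point only $k$-cores occur, and the codimension attached to a core is its Coxeter length. A general point behaves differently.

\begin{eg}
The partition $\lambda=(3,1,1)$ is a $3$-core of Coxeter length $4$, while $\delta_3(\lambda)=5$. So on a trigonal curve it imposes four conditions at a point of total ramification, and five at a general point.
\end{eg}

We have not been able to remove the hypothesis on $g$ from Theorem \ref{thm_main} when $k\ge4$, and we do not treat positive characteristic. We expect the following.

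\begin{conj}
In Situation \ref{sit_main}, $\dim W^\lambda(C,p)=g-\delta_k(\lambda)$ for all $g$, $k$ and $\lambda$.
\end{conj}

\subsection{Outline of the paper}

Section \ref{sec_pairs} identifies $\delta_k(\lambda)$ as a codimension in $\cU_\Delta$. It also describes the obstructions to smoothness of $\pi$ when the cover is allowed to move, following an idea of Arbarello and Cornalba \cite{ac}. Section \ref{sec_elliptic} computes these obstructions on an elliptic curve. Section \ref{sec_chain} follows their leading terms along a chain of elliptic curves, in the manner of \cite{wel} and \cite{lar}. The new point is that, for sufficiently special line bundles, the order of the leading term must increase at a definite rate. Section \ref{sec_proofs} completes the proofs.

\section{Pairs of vector bundles}\label{sec_pairs}

Let $x$ be the coordinate on $\PP^1$. A point of $\cU_\Delta$ is a bundle $E$ with an invertible quotient of $E|_\Delta$. Thus $\cU_\Delta$ is obtained from the stack of bundles by taking the fiber product of the projectivizations of the $E|_{\xi_i}$, followed by a tower of affine space bundles. It is smooth and irreducible of dimension $(k-1)N-k^2$.

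Deformations of a pair are locally trivial. So the tangent space is $H^1(\cP)$, where $\cP\subseteq\End E$ is the subsheaf preserving $E'$. This subsheaf has colength $(k-1)N$, and it contains $\mathcal{H}om(E,E')$.

\subsection{The universal locus}

Suppose that $\Delta=N\cdot0$. For each integer between $\chi(E')$ and $\chi(E)$, there is exactly one sheaf between $E'$ and $E$ with that Euler characteristic. Assume that this range contains $i-\lambda_i$ for every corner $i$. Let $Z_\lambda\subseteq\cU_\Delta$ be the closed locus where, for every corner $i$, the sheaf with $\chi=i-\lambda_i$ has $h^0\ge i$.

In the definition of $W^\lambda$, the conditions at corners imply the others. So if $f(p)=0$, then $\pi^{-1}(Z_\lambda)$ is a translate of $W^\lambda(C,p)$. We may take $N=N(\lambda)$.

\begin{prop}\label{prop_codim}
The least codimension of a component of $Z_\lambda$ is $\delta_k(\lambda)$.
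\end{prop}

\begin{proof}
We can increase $N$ by one by enlarging $E$ or by shrinking $E'$. Either amounts to choosing a point in a dense open subset of $\PP^{k-1}$. This replaces $\cU_\Delta$ by a smooth cover and $Z_\lambda$ by its preimage. A general enlargement lowers $h^1(E(-1))$ unless it is zero, and a general shrinking lowers $h^0(E')$ unless it is zero. It therefore suffices to take the least codimension over all such enlarged ranges, on the open substack where $E$ is globally generated and $H^0(E')=0$.

Choose an isomorphism of $E/E'$ with $R=\CC[x]/x^N$; this does not change codimensions. Then $V=H^0(E)$ and $V'=H^0(E(-\infty))$ are subspaces of $R$. We have $\dim V/V'=k$ and $xV'\subseteq V$; moreover $x$ is injective on $V'$, and $V$ contains a unit. Conversely, such subspaces determine $E$ as the cokernel of the fiberwise injective map
$$
V'\otimes\cO(-1)\to V\otimes\cO,\qquad v\mapsto v\otimes x-xv\otimes1,
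$$
together with a surjection $E\to R$. So we may compute in the variety of these flags $V'\subset V$, which has dimension $k(N-k)$. We divide it into cells, as Tymoczko does for Hessenberg varieties \cite{tym}.

Let $S'\subset S\subseteq\{0,\dots,N-1\}$ be the sets of vanishing orders of $V'$ and $V$. Then $0\in S$ and $S'+1\subseteq S$. The flags with given order sets form a Schubert cell. Its coordinates are the coefficients $v_{i,j}$ of $x^j$ in the echelon basis vectors $v_i$. Here $i<j$, and either $i\in S'$ and $j\notin S'$, or $i\in S\setminus S'$ and $j\notin S$.

The condition $xV'\subseteq V$ gives one equation for each $i\in S'$ and $j\notin S$ with $i<j$. If $v_{i,j}$ has weight $j-i$, this equation is homogeneous, with linear part $v_{i,j-1}-v_{i+1,j}$. (The first term is zero if $j-1\in S'$.) Taken in order of increasing weight and then increasing $i$, the equations can be solved for the $v_{i+1,j}$. So they define an affine space, of dimension
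$$
\sum_{e\in S\setminus S'}\big(\#\{i\in S':i<e\}+\#\{j\notin S:j>e\}\big).
$$

Let $\mu_i$ be the number of nonnegative integers outside $S$ that lie below the $i$th largest element of $S$. Let $i_1<\cdots<i_k$ be the positions in $S$, counted from the top, of the elements of $S\setminus S'$. Subtracting the dimension above from $k(N-k)$ shows that the cell has codimension
$$
\sum_s(\mu_{i_s}+i_s-s).
$$
The conditions on $S'$ and $S$ say that $i_1=1$, that $\mu$ is constant on each range $i_s\le i<i_{s+1}$, and that $\mu_{i_k}=0$. The cell lies in $Z_\lambda$ if $\mu\supseteq\lambda$, and is disjoint from $Z_\lambda$ otherwise. Hence every cell in $Z_\lambda$ has codimension at least $\delta_k(\lambda)$. To get equality, take a minimizing sequence and put $\mu_i=\lambda_{i_s}$ for $i_s\le i<i_{s+1}$.
\end{proof}

The proof also shows that the partitions $\mu$ which occur have at most $k-1$ corners.

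\subsection{Obstructions}

Let $L$ be a line bundle on a cover of $\PP^1$, and write $\omega=\omega_{\PP^1}$. Away from the branch points, a section of $\End(f_*L)\otimes\omega$ is a matrix whose rows and columns are indexed by the sheets.

\begin{defn}
An \emph{obstruction} is a rational section $\phi$ of $\End(f_*L)\otimes\omega$, regular at the simple branch points in $\PP^1\setminus\{0,\infty\}$, with the following two properties.
\begin{itemize}
\item[(O1)] Its diagonal entries are zero.
\item[(O2)] At each of these branch points, the entries of $\phi/dx$ that link the two colliding sheets tend to zero.
\end{itemize}
\end{defn}

Consider marked covers that are totally ramified over $\infty$, unbranched over $0$, and simply branched elsewhere. Let $B$ be an \'etale chart of their moduli space. The finite branch points give local coordinates on $B$.

\begin{lemma}\label{lem_smooth}
Let $(f,L)$ be a geometric point of the relative Picard scheme over $B$. If $\Hom(f_*L(-D),f_*L\otimes\omega)$ contains no nonzero obstruction, then the map from this Picard scheme to $\cU_\Delta$ is smooth at $(f,L)$.
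\end{lemma}

\begin{proof}
Otherwise some nonzero $\phi\in H^0(\cP^\vee\otimes\omega)\subseteq\Hom(E',E\otimes\omega)$ annihilates the image of the differential. Serre duality pairs $\phi$ with a principal part $\psi$ by taking the residue of $\operatorname{tr}(\phi\psi)$.

Deforming $L$ produces every diagonal principal part at a general point. This gives (O1).

Near a simple branch point, choose local coordinates with $x=z^2$, and trivialize $L$. By (O1), the block of $\phi/dx$ on the two colliding sheets has the form $s(z)\mapsto h(z)s(-z)$, with $h$ regular. Moving the branch point replaces the basis $1,z$ by $1,\sqrt{x-\varepsilon}$. The resulting principal part is a nonzero multiple of $x^{-1}\operatorname{diag}(0,1)$, whose pairing with $\phi$ is $-h(0)$. This gives (O2).
\end{proof}

\section{Obstructions on elliptic curves}\label{sec_elliptic}

Suppose that a cover is totally ramified over $x=0$ or $x=\infty$. Put $y=x^{1/k}$ and trivialize $L$ at the ramification point. Write an obstruction as $\phi=\Psi\,dx/x$, and expand
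\begin{equation}\label{eq_expand}
\Psi(y^i)=\sum_a c^{(a)}_i\,y^{i+a},\qquad c^{(a)}\in\CC^{\ZZ/k}.
\end{equation}
Over $0$, the \emph{entry level} of $\phi$ is the least $a$ with $c^{(a)}\ne0$. Over $\infty$, the \emph{exit level} is the greatest such $a$. The corresponding vector $c^{(a)}$ is independent of the choices, up to a scalar. The diagonal entry of $\Psi$ is $\frac1k\sum_{a,i}c_i^{(a)}y^a$, so by (O1) each $c^{(a)}$ has sum zero.

In this section $X=\CC/(\ZZ+\tau\ZZ)$, with points $v=0$ and $w=1/k$. We map $X$ to $\PP^1$ by a function $x$ with divisor $kv-kw$. There are two further ramification points $r_1,r_2$, and $r_1+r_2=1/k$. We exclude the finitely many moduli for which they have the same image.

Let $L$ be a line bundle of degree $1$ on $X$. We say that $L$ has \emph{letter} $n\in\ZZ/k$ if $L\cong\cO(nv+(1-n)w)$. Most line bundles have no letter. All congruences below are modulo $k$.

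\subsection{One curve}

Let $\theta$ be the odd theta function, and write $\theta_j=\theta(j/k)$. For $j\not\equiv0$ define
$$
G_j(z)=\frac{\theta'(0)\,\theta(z+j/k)}{\theta(z)\,\theta_j}=\frac1z+\zeta_j+\epsilon_jz+\cdots.
$$
Thus $\zeta_j=\theta'(j/k)/\theta_j$; we set $\zeta_0=0$. With $q=e^{2\pi\sqrt{-1}\,\tau}$, the classical Fourier expansion of $G_j$ \cite[Chapter 21]{ww} gives
\begin{equation}\label{eq_fourier}
\begin{aligned}
\zeta_j&=\pi\cot\frac{\pi j}k+4\pi\sum_{l,n\ge1}q^{ln}\sin\frac{2\pi nj}k,\\
\epsilon_j&=-\frac{\pi^2}3+8\pi^2\sum_{l,n\ge1}l\,q^{ln}\cos\frac{2\pi nj}k.
\end{aligned}
\end{equation}

Fix an integer $a$, and put $m=a+1$. If $a\not\equiv0,-1$, then for any odd function $\zeta$ on $\ZZ/k$ define a linear map $T_0(\zeta):c\mapsto c'$ by
$$
c'_0=-\sum_ic_i\zeta_i,\qquad c'_{-m}=\sum_ic_i\zeta_{i+m},\qquad c'_i=c_iD_i(\zeta)\quad(i\ne0,-m),
$$
where $D_i(\zeta)=\zeta_i-\zeta_{i+m}+\zeta_1+\zeta_a$. Define $T_n(\zeta)$ by translating the indices of $c$ and $c'$ by $n$.

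\begin{lemma}\label{lem_one}
Let $\phi$ be an obstruction for $(X,L)$ that is regular away from $0$ and $\infty$, with entry level at least $a$ and exit level at most $a$. Let $c$ and $c'$ be the vectors $c^{(a)}$ at $v$ and $w$.
\begin{enumerate}
\item If $c=0$ or $c'=0$, then $\phi=0$.
\item Suppose $a\equiv0$. Then $c'=c$, and if $L$ has letter $n$, then $c_n=c_{n-1}$.
\item Suppose $a\not\equiv0$ and $L$ has letter $n$. Then $c_n=c_{n-m}=0$. If also $a\not\equiv-1$, then $c'$ is a nonzero multiple of $T_n(\zeta)c$, and
$$\sum_{i\ne0}(c_{n+i}-c_{n+i-m})\,\epsilon_i=0.$$
\end{enumerate}
In particular, a nonzero obstruction that is regular away from $0$ and $\infty$ has exit level at least its entry level.
\end{lemma}

\begin{proof}
In (1) it is enough to treat $c=0$, since the case $c'=0$ then follows on replacing $a$ by $a-1$.

Suppose that $L$ has no letter. For each $i\in\ZZ$, the section $s_i$ of $L(-iv+iw)$ vanishes at neither $v$ nor $w$. As sections of $L$, the $s_i$ form a basis of $H^0(X\setminus\{v,w\},L)$, with leading terms proportional to $y^i$ at both points. Hence $\Psi s_i$ is a multiple of $s_{i+a}$, which gives (1) and (2).

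Now suppose that $L$ has a letter. Twisting by a multiple of $v-w$ translates the indices, so we may assume that $n=0$ and $L=\cO(w)$.

\textit{A basis of sections.} Take $y=\theta(z)/\theta(z-1/k)$, and put $G_0=y'/y-\zeta_1$. The functions $u_i=y^{-i}G_i$ are elliptic. Put $s_i=u_{-1-i}$. Let $\sigma$ be the permutation of $\ZZ$ that exchanges $i-1$ and $i$ whenever $i\equiv0$. Then $s_i\sim y'(0)\,y^i$ at $v$, and $s_i\sim\gamma_i\,y^{\sigma(i)}\cdot y$ at $w$, where $y$ generates $L$. With $\gamma=\theta'(0)/\theta_1$, the constants are
$$
\gamma_i=-\gamma\quad(i\equiv0,-1),\qquad\gamma_i=\gamma\,\theta_i/\theta_{i+1}\quad\text{otherwise}.
$$
Note that $s_0=u_{-1}$ is the constant $-\gamma$. The $s_i$ form a basis of $H^0(X\setminus\{v,w\},L)$.

The residue of $s_ju_i\,dz$ at $v$ is $y'(0)$ if $j=i$. Otherwise it is zero: there is no pole at $v$ if $j>i$, there is none at $w$ if $j\le i-2$, and the residue is $\zeta_i+\zeta_{-i}$ if $j=i-1$. So, up to a constant, the $u_i\,dz$ are dual to the $s_i$ under the trace.

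Write $\Psi s_i=\sum_jM_{ji}s_j$. Then the matrix entry of $\Psi$ from the sheet $z'$ to the sheet $z$ is a constant multiple of $\Phi(z,z')\,y(z')/y'(z')$, where
$$
\Phi(z,z')=\sum_{i\bmod k}\ \sum_jM_{ji}\,s_j(z)u_i(z').
$$
Thus (O1) says that $\Phi(z,z)=0$. Condition (O2) says that $(\partial_{z'}-\partial_z)\Phi$ vanishes at $(r_1,r_1)$ and $(r_2,r_2)$. The hypothesis on levels says that $M_{ji}=0$ unless
\begin{equation}\label{eq_allowed}
\sigma(j)-\sigma(i)\le a\le j-i.
\end{equation}
We have $c_i=M_{i+a,i}$. If $a\not\equiv0$, then \eqref{eq_allowed} forces $c_0=c_{-m}=0$.

\textit{Case 1: $a\equiv0$ or $a\equiv-1$.} Only one term with $j-i>a$ satisfies \eqref{eq_allowed}; it has $i\equiv-1$ and $j\equiv0$. A single nonzero term violates (O1). This proves (1).

If $a\equiv0$, multiply by a power of $x$ to make $a=0$. Then $\Phi$ is $\sum c_is_i(z)u_i(z')$ plus a constant. By (O1) and (O2), the form $\sum c_is_iu_i'\,(y/y')\,dz$ has poles only at $v$ and $w$. Its residues there are $-y'(0)\sum(i+1)c_i$ and $y'(0)\sum\sigma(i)c_i$. They add up to zero, and $\sum c_i=0$, so $c_0=c_{-1}$. Since $c'_{\sigma(i)}=c_i$, this proves (2).

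\textit{Case 2: $a\not\equiv0,-1$.} By \eqref{eq_allowed}, there are constants $A,A'$ with
$$
\Phi(z,z')=\sum_{i\ne0,-m}c_i\,s_{i+a}(z)u_i(z')+A\,u_{-m}(z)+A'u_{-m}(z').
$$
The residue of $y^{-m}\Phi(z,z)\,dz$ at $v$ vanishes, so $A+A'=-\sum c_i(\zeta_i-\zeta_{i+m})$.

Since $y'$ vanishes at $r_1$ and $r_2$, condition (O2) says that
$$
\sum_{i\ne0,-m}c_i\,(G_{-i-m}G_i'-G_{-i-m}'G_i)+(A'-A)\,G_{-m}'
$$
vanishes at both points. This function has the multipliers of $G_{-m}$. Its only possible pole is at $v$, with principal part
$$
\Big(\sum c_i(\zeta_i+\zeta_{i+m})-A'+A\Big)z^{-2}+2\sum c_i(\epsilon_i-\epsilon_{i+m})\,z^{-1}.
$$
It is therefore a section of a degree $2$ line bundle whose divisors sum to $m/k$. But $r_1+r_2=1/k\ne m/k$ in $X$, so the function is zero. This gives the relation on the $\epsilon_i$ in (3), and also
$$
A=-\sum c_i\zeta_i,\qquad A'=\sum c_i\zeta_{i+m}.
$$
In particular (1) holds.

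Put $\kappa=\theta_a/(\gamma\theta_m)$. The leading terms at $w$ are
$$
c'_0=\kappa A,\qquad c'_{-m}=\kappa A',\qquad c'_i=c_i\,\frac{\theta_{i+a}\,\theta_{i+1}}{\theta_{i+m}\,\theta_i}\quad(i\ne0,-m).
$$
The last fraction equals $\kappa D_i(\zeta)$. To see this, replace $i/k$ by a variable $z$. Both expressions become elliptic functions with the same simple poles and residues, and both vanish at $z=-1/k$. Hence $c'=\kappa\,T_0(\zeta)c$.
\end{proof}

\subsection{Six curves}

By Lemma \ref{lem_one}(1), the rule $c\mapsto c'$ is an injective linear map, defined on a subspace of $\CC^{\ZZ/k}$. We say that the vectors in this subspace \emph{pass through} $(X,L)$ at level $a$. A vector passes through a sequence of curves if it lies in the domain of the composite map.

\begin{prop}\label{prop_six}
Let $a\not\equiv0$. Assume that $2m\not\equiv0$, or that $k=4$ and $m\not\equiv0$, or that $k=2$. Suppose that a fixed vector $c\ne0$ passes at level $a$ through six curves with letters $n_1,\dots,n_6$, for a dense Zariski open set of their six moduli. Then $k\notin\{2,4\}$, and $4n_1\equiv4n_2\equiv\cdots\equiv4n_5$.
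\end{prop}

\begin{proof}
If $k=2$, the conditions $c_{n_1}=0$ and $\sum c_i=0$ already force $c=0$. Assume $k\ge3$. Let $U_n$ be the space of vectors $c$ of sum zero such that $c_n=c_{n-m}=0$ and $i\mapsto c_{n+i}-c_{n+i-m}$ is an odd function.

Compare successive powers of $q$ in \eqref{eq_fourier}. This shows that the functions $\zeta(\tau)$ span all odd functions on $\ZZ/k$. It also shows that $\sum_{i\ne0}d_i\epsilon_i(\tau)$ vanishes for all $\tau$ only if $d_{-i}=-d_i$ for all $i\ne0$. By Lemma \ref{lem_one}(3) and multilinearity, the vectors
$$
c^j=T_{n_j}(\zeta^j)\cdots T_{n_1}(\zeta^1)\,c\qquad(0\le j\le5)
$$
therefore lie in $U_{n_{j+1}}$ for \emph{all} odd functions $\zeta^1,\dots,\zeta^j$. They are nonzero for general choices, by Lemma \ref{lem_one}(1).

Suppose that $k=4$, and translate so that $n_1=0$. If $m\equiv3$, then $U_0=0$. If $m\equiv2$, then $U_0$ is spanned by $(0,1,0,-1)$, and $T_0(\zeta)$ sends this vector to $\zeta_1\cdot(-2,4,-2,0)$. For $\zeta_1\ne0$ the image has only one zero entry, so it lies in no $U_n$. Both cases are impossible. From now on $2m\not\equiv0$. Let $\iota_n$ be the reflection $i\mapsto2n-m-i$ of $\ZZ/k$.

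\textit{Step 1: if $c\in U_n$ and $T_n(\zeta)c\in U_{n'}$ for all $\zeta$, then $c$ is $\iota_n$-invariant.} Take $n=0$, and put $e_i=c_i-c_{-m-i}$. The oddness of $c_i-c_{i-m}$ says that $e$ is $m$-periodic. Since $e_{-m-i}=-e_i$, it follows that $e$ is odd.

Take $\zeta$ to be the complex conjugate of $e$. Then every $D_i(\zeta)$ vanishes, and $T_0(\zeta)c$ is $\frac12\sum|e_i|^2$ times the vector $b$ with $b_{-m}=1$, $b_0=-1$ and other entries zero. The function $b_i-b_{i-m}$ takes the value $-2$ but not the value $2$, so $b\notin U_{n'}$. Hence $e=0$.

\textit{Step 2: if $D_i$ and $D_j$ are nonzero proportional linear forms, then $j=i$ or $j=\iota_0(i)$.} Note that $D_{\iota_0(i)}=D_i$ and $D_{-1}=0$. Suppose that the claim fails. Add a multiple of $D_{-1}$ to the relation between $D_i$ and $D_j$, and symmetrize. We obtain a relation $\sum b_lD_l=0$ in which $b$ is nonzero, $\iota_0$-invariant, of sum zero, and supported on at most three orbits of $\iota_0$.

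The relation says that the odd function $b_l-b_{l-m}$ is orthogonal to all odd functions. So $b$ is $m$-periodic. Having sum zero, $b$ takes at least two distinct nonzero values. Each is taken on an $\iota_0$-stable set with at least three elements, because $2m\not\equiv0$. This requires four orbits, a contradiction.

\textit{Step 3: conclusion.} By Step 1, $c^j$ is $\iota_{n_{j+1}}$-invariant for $j\le4$. Fix $j$ with $1\le j\le4$, translate so that $n_j=0$, and fix a general value of $c^{j-1}$. Regard the entries of $c'=c^j$ as linear forms in $\zeta^j$.

Since $c^{j-1}$ is $\iota_0$-invariant, so is $c'$; in particular $c'_0=c'_{-m}$. As $c'$ is also $\iota_{n_{j+1}}$-invariant, it is invariant under translation by $2n_{j+1}$.

Suppose that $4n_{j+1}\not\equiv0$. Then each orbit of this translation has at least three elements. By Step 2, an orbit on which $c'$ is nonzero has at most two elements outside $\{0,-m\}$, so it meets $\{0,-m\}$. Thus all nonzero entries of $c'$ are equal. This is impossible, since $c'$ is nonzero and has sum zero. Hence $4n_{j+1}\equiv4n_j$.
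\end{proof}

\section{Degeneration to a chain}\label{sec_chain}

\subsection{Cores}

By a \emph{core} we mean a set of integers $A=\{A^1<A^2<\cdots\}$ with $A+k\subseteq A$ and $A^i=i-1$ for large $i$. If $a_1,\dots,a_k$ are the least elements of $A$ in the $k$ residue classes, put
$$
\len A=\sum_{s<t}\left\lfloor\frac{|a_s-a_t|}k\right\rfloor.
$$
The partitions $(i-1-A^i)_i$ are the usual $k$-cores. They index the cosets of $S_k$ in the affine symmetric group, containment is the Bruhat order, and $\len$ is the Coxeter length \cite{bb,lm}. In particular,
\begin{equation}\label{eq_bruhat}
\text{if $A\ne\tilde A$ and $A^i\le\tilde A^i$ for all $i$, then }\len A>\len\tilde A.
\end{equation}

Consider a marked cover, over an algebraically closed extension of $\CC$, that is totally ramified at a point $w$ over $\infty$. For $L\in\Pic^d(C)$, put $L'=L((g-d)w)$. The pole orders at $w$ of the sections of $L'$ on $C\setminus\{w\}$ form a core $A(L)$.

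The next lemma allows us to consider only very special line bundles. The use of positivity to force extra ramification goes back to \cite{eh83}.

\begin{lemma}\label{lem_special}
Let $Z\subseteq\cU_\Delta$ be closed and irreducible of codimension $c$, and let $W$ be a component of $\pi^{-1}(Z)$. Then some $L\in W$ has $\len A(L)\ge g-(k-1)N$.
\end{lemma}

\begin{proof}
Let $L\in W$, and choose a $\CC[x]$-basis of sections with pole orders $a_1,\dots,a_k$. The endomorphisms of $E=f_*L$ that do not increase the pole order at $w$ form a subsheaf $\bigoplus_{s,t}\cO(\lfloor(a_s-a_t)/k\rfloor)$ of finite colength in $\End E$. Its $h^1$ is $\len A(L)$. Now $Z$ contains the closure of the point $\pi(L)$, which has codimension $h^1(\cP)$. Therefore
$$
c\le h^1(\cP)\le\len A(L)+(k-1)N.
$$

Since $\cU_\Delta$ is smooth, $\dim W\ge g-c$. So it suffices to show that every irreducible closed $W'\subseteq\Pic^d(C)$ of positive dimension contains a divisor on which $\len A(L)$ exceeds its generic value.

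The core $A(L)$ is constant on a dense open subset of $W'$. On the complement it has greater length, by semicontinuity and \eqref{eq_bruhat}. If the complement contained no divisor, the open subset would contain a complete curve $T$. For large $n$, the bundle on $T$ with fibers $H^0(L(nw))$ would then be filtered by pole order. Each quotient would be the restriction of the Poincar\'e bundle to $\{w\}\times T$, which we may take to be trivial. But the first Chern class of this bundle is minus the theta class \cite[Chapter VII]{acgh}, so its degree is negative. This is a contradiction.
\end{proof}

\subsection{The chain}

Let $X_0=\PP^1$, mapped to the line by a general polynomial of degree $k$. Put $w_0=\infty$, and choose a point of $X_0$ over each $\xi_i$. For $1\le j\le g$, let $(X_j,v_j,w_j)$ be as in Section \ref{sec_elliptic}, with moduli algebraically independent over $\QQ$.

Gluing $w_{j-1}$ to $v_j$ gives an admissible cover of a chain of lines. That chain is the special fiber of the model of $\PP^1$ over $\CC[[t]]$ which has coordinate $t^{jk}x$ on the $j$th line. Lift the $2g+k-1$ finite simple branch points to elements of $\CC((t))$ that are algebraically independent over $\CC$, and keep the branch point at $\infty$.

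By \cite[\S4]{hm}, the admissible cover deforms to a cover with these branch points. Its generic fiber is a marked cover $f:C\to\PP^1$ over $K=\overline{\CC((t))}$, totally ramified at a point $w$ that specializes to $w_g$. It is a geometric generic point of a chart $B$ as in Lemma \ref{lem_smooth}.

Let $L\in\Pic^d(C)$. The special fiber has compact type. So, after a finite base change, $L'$ extends to a line bundle that is trivial on $X_0$ and whose restriction $L_j$ to $X_j$ has degree $1$ for $j\ge1$.

Define cores $A_0,\dots,A_g$, starting from $A_0=\{0,1,2,\dots\}$. If $L_j$ has no letter, put $A_j=A_{j-1}$. If it has letter $n$, obtain $A_j$ by lowering by one each element of $A_{j-1}$ that is congruent to $n$ and whose predecessor is not in $A_{j-1}$. Call $j$ \emph{effective} if $A_j\ne A_{j-1}$.

Let $\alpha$ and $\alpha'$ be the least elements of $A_{j-1}$ congruent to $n$ and $n-1$. Then $j$ is effective exactly when $\alpha<\alpha'$. In that case these least elements are replaced by $\alpha-1$ and $\alpha'+1$, and the length increases by one.

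The following is a form of the displacement bound of \cite{pfl}; see also \cite{llv,pfldem}.

\begin{lemma}\label{lem_displace}
At least $\len A(L)$ indices are effective.
\end{lemma}

\begin{proof}
Take the limit linear series of $H^0(L'(Mw))$ for large $M$, and view its aspects as spaces of rational sections of the $L_j$. Let $\alpha^j_1<\alpha^j_2<\cdots$ be the vanishing orders at $v_j$, and $\beta^j_1<\beta^j_2<\cdots$ the pole orders at $w_j$. Compatibility at the nodes \cite{eh86} says that $\alpha^j_i\ge\beta^{j-1}_i$.

Some nonzero section on $X_j$ vanishes to order at least $\alpha_i^j$ at $v_j$ and has pole order at most $\beta^j_i$ at $w_j$. Hence $\beta^j_i\ge\alpha^j_i-1$, with equality only if $L_j$ has letter $\alpha^j_i$. Also $\beta^0_i\ge i-1$, and the $\beta_i^j$ increase strictly with $i$. Induction now gives $\beta^j_i\ge A_j^i$.

Thus $A(L)^i\ge\beta^g_i\ge A_g^i$. By \eqref{eq_bruhat}, $\len A(L)\le\len A_g$, and $\len A_g$ is the number of effective indices.
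\end{proof}

\begin{prop}\label{prop_none}
Suppose that $g\ge25kN$ and $\len A(L)\ge g-(k-1)N$. Then $\Hom(f_*L(-D),f_*L\otimes\omega)$ contains no nonzero obstruction.
\end{prop}

\begin{proof}
Suppose that $\phi$ is one. For each $j$, rescale $\phi$ so that it has a nonzero reduction $\phi_j$ on the $j$th line. Conditions (O1) and (O2) persist in the limit. For $j\ge1$, the obstruction $\phi_j$ is regular away from $0$ and $\infty$.

\textit{Levels do not decrease.} At the node $w_j=v_{j+1}$, expand $\phi$ as in \eqref{eq_expand}, using the coordinate $y$ of $X_j$. The coefficients now lie in $K$. The coordinate of $X_{j+1}$ is $ty$; normalize $\val t=1$.

The exit level of $\phi_j$ is the greatest $a$ minimizing $\val c^{(a)}$. The entry level of $\phi_{j+1}$ is the least $a$ minimizing $\val c^{(a)}-a$. So the first is at most the second, and if they are equal then the leading vectors are proportional. By Lemma \ref{lem_one}, the level does not decrease across an elliptic component either.

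\textit{The two ends.} On $X_0$, the map $\phi_0/dx$ sends polynomials divisible by a fixed polynomial of degree $N$ to polynomials. It is $\CC[x]$-linear and nonzero, so it is nonzero on some polynomial of degree at most $N+k-1$. Since $\Psi=x\,\phi_0/dx$, the exit level of $\phi_0$ is at least $1-N$.

At $w$, the regularity of $\phi$ gives $\Psi\in x^{-1}\End(f_*L)$. So the exit level of $\phi_g$ is at most $-1$.

All levels therefore lie between $1-N$ and $-1$. For $N\le1$ this is already a contradiction, so assume $N\ge2$. Let $I_a$ be the interval of indices $j\ge1$ for which $\phi_j$ has entry and exit levels both equal to $a$. Fewer than $N$ indices lie in no $I_a$.

\textit{Good indices.} Let $F_j\subset\CC$ be the algebraic closure of the field of moduli of the data $(X_i,v_i,w_i,L_i)$ for $1\le i\le j$. Passing from $F_{j-1}$ to $F_j$ raises the transcendence degree by at most $2$, and by at most $1$ if $L_j$ has a letter. The total increase is at least $g$. So the number of indices with a letter and no increase is at most the number of indices with no letter. The same holds when the chain is read from right to left.

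Call $j$ \emph{good} if it is effective and raises the transcendence degree in both readings, and \emph{bad} otherwise. By Lemma \ref{lem_displace}, at most $(k-1)N$ indices are not effective. Hence at most $3(k-1)N$ indices are bad. Let $b_a$ be the number of bad indices in $I_a$.

\textit{Levels $a\equiv0$.} By Lemma \ref{lem_one}(2), the leading vector $c$ is the same throughout $I_a$, up to scale. It is nonzero with sum zero, so $c_n\ne c_{n-1}$ for some $n$. This $n$ is not a letter in $I_a$. So, as $j$ runs through $I_a$, each of the $k$ least elements $a_s$ of $A_j$ stays in one block $[n+lk,n+(l+1)k)$. Each term of $\len A_j$ therefore changes by at most one. Thus
\begin{equation}\label{eq_zero}
|I_a|\le\binom k2+b_a.
\end{equation}

\textit{Levels $a\not\equiv0$.} Reading the chain backwards replaces $a$ by $-a$, and each letter $n$ by $1-n$. If $2(a+1)\equiv2(1-a)\equiv0$, then $k$ divides $4$. So the numerical hypothesis of Proposition \ref{prop_six} holds in at least one direction. We write the argument from left to right; the other case is the same.

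Start with $\CC^{\ZZ/k}$ at the left end of $I_a$, and let $V_j$ be its image under the partially defined maps $c\mapsto c'$, up to and including that of $X_j$. The space $V_j$ is defined over $F_j$. It is nonzero, since it contains the leading vector of $\phi_j$ at $w_j$. Its dimension does not increase with $j$.

We claim that the dimension drops across any six consecutive good indices $j+1,\dots,j+6$ of $I_a$. Otherwise a nonzero vector $c\in V_j$, defined over $F_j$, passes through these six curves. For fixed letters, this is a constructible condition on the six moduli, defined over $F_j$. The moduli are algebraically independent over $F_j$, so the condition holds on a dense open set.

By Proposition \ref{prop_six}, $k$ does not divide $4$, and five consecutive letters have the same value of $4n$. Two of these five are equal, say to $n$, and none of the five is $n\pm1$. So the steps between the two occurrences of $n$ do not touch the residue classes $n$ and $n-1$. The second occurrence is then not effective. This contradiction proves the claim.

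Hence $I_a$ contains at most $k-1$ disjoint runs of six good indices. Its good indices form at most $b_a+1$ maximal runs, so
\begin{equation}\label{eq_nonzero}
|I_a|\le6(k-1)+5(b_a+1)+b_a=6k-1+6b_a.
\end{equation}

\textit{The count.} There are fewer than $N$ levels, and fewer than $N/k$ of them are divisible by $k$. Adding \eqref{eq_zero} and \eqref{eq_nonzero} over all levels gives
$$
g\le N+(6k-1)N+\frac Nk\binom k2+18(k-1)N<25kN,
$$
contrary to the hypothesis.
\end{proof}

\section{Proofs of main theorems}\label{sec_proofs}

We begin with Theorem \ref{thm_trans}. Its first part says that preimages have the expected dimension when $g\ge25kN$.

\begin{proof}[Proof of Theorem \ref{thm_trans}(1)]
Take the marked cover over $K$ constructed in Section \ref{sec_chain}, and let $W$ be a component of $\pi^{-1}(Z)$. Choose $L\in W$ as in Lemma \ref{lem_special}. By Proposition \ref{prop_none} and Lemma \ref{lem_smooth}, the map from the relative Picard scheme over $B$ to $\cU_\Delta$ is smooth at $(f,L)$. So the preimage of $Z$ has pure codimension $c$ near this point. The point lies over a generic point of $B$, and hence $\dim W=g-c$.

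The Hurwitz space is irreducible, and so is the space of marked covers. Indeed, moving branch points around $\xi_i$ permutes the fiber over $\xi_i$ transitively, while fixing the other marked fibers. By semicontinuity, $\dim\pi^{-1}(Z)\le g-c$ for a general marked cover. The opposite inequality holds for every component, because $\cU_\Delta$ is smooth.
\end{proof}

The second part says that the preimage is nonempty when $c\le g$. We adapt Larson's argument for splitting loci \cite{lar}, which deduces existence in every genus from existence in one large genus.

\begin{proof}[Proof of Theorem \ref{thm_trans}(2)]
By \cite{ab}, the rational cohomology of the stack of bundles on $\PP^1$ is generated by the K\"unneth components of the Chern character of the universal bundle. That of $\cU_\Delta$ is generated by these together with the first Chern classes of the lines $(E/E')|_{\xi_i}$.

Normalize the Poincar\'e bundle at a point of $C$. Then the classes of these lines pull back to zero under $\pi$. By Grothendieck-Riemann-Roch, the Chern character pulls back to $k+(\deg E)h-h\Theta$, where $h$ is the class of a point of $\PP^1$ and $\Theta$ is the theta class. Therefore
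$$
\pi^*[Z]=a_Z\,\Theta^c,
$$
for a rational number $a_Z$ that depends on neither the marked cover nor its genus. Since $\Theta^c\ne0$ for $c\le g$, it suffices to prove that $a_Z\ne0$.

Take $n$ large, and take a general marked cover of the genus for which $L=f^*\cO(n)$ has $\deg f_*L=\deg E$. Then $f_*L=\cO(n)\oplus F$, where $F$ is balanced \cite{bal}. The summands of $F$ are therefore very negative. The summand $\cO(n)$ surjects onto $f_*L/f_*L(-D)$, and the map from $F$ to this quotient lifts to $\cO(n)$. So $\pi(L)$ is isomorphic to the pair
\begin{equation}\label{eq_split}
\cO(n)(-\Delta)\oplus F\ \subseteq\ \cO(n)\oplus F.
\end{equation}

Fix a pair $E'\subseteq E$ in $Z$. For large $n$, the bundle $\mathcal{H}om(F,E')$ is globally generated. The map $E'\to E$ has rank at least $k-1$ on every fiber. So a general map $F\to E'$ makes $F$ a subbundle of both $E'$ and $E$. Passing to the associated graded pair specializes $E'\subseteq E$ to \eqref{eq_split}. Hence $\pi(L)\in Z$.

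In this large genus, $\pi^{-1}(Z)$ is thus nonempty, and by part (1) it has pure codimension $c$. So $\pi^*[Z]$ is the class of a nonzero effective cycle, and $a_Z\ne0$.
\end{proof}

Theorem \ref{thm_exist} is the lower bound for $\dim W^\lambda(C,p)$ on an arbitrary cover.

\begin{proof}[Proof of Theorem \ref{thm_exist}]
Suppose first that $f(p)$ is not a branch point, and choose $x$ with $f(p)=0$. By Proposition \ref{prop_codim}, $Z_\lambda$ has a component of codimension $\delta_k(\lambda)$. Apply Theorem \ref{thm_trans}(2) to it. The result for the remaining points $p$ follows by semicontinuity.
\end{proof}

It remains to prove the matching upper bound, when $g\ge25kN(\lambda)$ or $k\le3$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $x$ with $f(p)=0$. Suppose that $g\ge25kN(\lambda)$, and take $\Delta=N(\lambda)\cdot0$. The pairs $\pi(L)$ form a bounded family, so only finitely many components of $Z_\lambda$ are relevant. The upper bound follows from Theorem \ref{thm_trans}(1) and Proposition \ref{prop_codim}.

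Now suppose that $k\le3$. Let $L$ be a general point of a component $W$ of $W^\lambda(C,p)$. Let $\mu\supseteq\lambda$ be the largest partition with $L\in W^\mu(C,p)$. Since $\delta_k(\mu)\ge\delta_k(\lambda)$, it is enough to show that $\dim W\le g-\delta_k(\mu)$.

As noted after Proposition \ref{prop_codim}, $\mu$ has at most $k-1$ corners. If it has one, then $N(\mu)=0$ and the first paragraph applies. Otherwise $k=3$, and $\mu$ has $a'$ rows of length $b$ followed by $a-a'$ rows of length $b'$, where $0<a'<a$ and $0<b'<b$. The sequence $1,a'+1,a+1$ shows that
$$
\delta_3(\mu)\le a+b+a'+b'-3.
$$

Put $M=L((a'-1-b)p)$ and $M'=M(Np)$, where $N=a-a'+b-b'$. Then $h^0(M)=h^0(M(p))=a'$, $h^0(M')=a$, and $h^1(M')=b'$. Let $F\subset f_*M$ and $F'\subset f_*M'$ be the sums of the summands of nonnegative degree. Their ranks are $1$ or $2$, and $F\subseteq F'$.

Suppose that the ranks are equal. Take a section of $M'$ that is not a section of $M$, and multiply it by a suitable power of $x$. We obtain a rational section of $F$ that, near $0$, lies in $f_*M(p)$ but not in $f_*M$. So the saturation of $F$ in $f_*M(p)$ is larger than $F$. Since $H^1(F)=0$, this gives $h^0(M(p))>h^0(M)$, which is false.

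Hence $F\cong\cO(a'-1)$ and $f_*M'/F'\cong\cO(-b'-1)$. With $H=f^*\cO(1)$, it follows that $M-(a'-1)H$ and $K_C-M'-(b'-1)H$ are both effective. So $L$ is determined, up to finitely many choices, by a divisor in
$$
\left|K_C-(a'+b'-2)H-Np\right|.
$$
On a general trigonal cover, $h^0(K_C-jH)=\max(0,g-2j)$ for $j\ge0$ \cite{bal}. A general point $p$ is not an inflection point of any of these series. Therefore
$$
\dim W\le g-1-2(a'+b'-2)-N=g-(a+b+a'+b'-3)\le g-\delta_3(\mu).
$$

In both cases, Theorem \ref{thm_exist} supplies the opposite inequality.
\end{proof}

\end{document}
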